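\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[The selection problem by comparison]
{The selection problem for\\ discounted Hamilton--Jacobi equations:\\ a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hamilton--Jacobi equations; Vanishing discount; Selection problem; Comparison principle}
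\subjclass[2020]{35B40, 35F21, 49L25}

\begin{abstract}
We give a short proof of the selection theorem of Gomes, Mitake and Tran for the equation $f(x,\ep v^\ep)+G(x,Dv^\ep)=0$. The convergence of $v^\ep$ as $\ep\to0$ follows from one convex combination of subsolutions and the comparison principle. This argument uses no measures, curves or duality, and it gives a formula for the limit in terms of subsolutions alone. A single inequality then identifies the limit with the function that those authors define through the adjoint equation.
\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous Hamiltonian $H(x,p)$ on $\T^n\times\R^n$, where $\T^n=\R^n/\Z^n$, and suppose that it is coercive in $p$. After a constant is subtracted from $H$, the \emph{ergodic problem}
\begin{equation}\label{e}\tag{E}
H(x,Du)=0\qquad\text{in }\T^n
\end{equation}
has viscosity solutions, which in general are not unique even up to constants. For $\ep>0$, the \emph{discounted problem}
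\begin{equation}\label{de}\tag{${\rm D}_\ep$}
\ep u^\ep+H(x,Du^\ep)=0\qquad\text{in }\T^n
\end{equation}
has exactly one. The family $\{u^\ep\}$ is precompact in $C(\T^n)$, and its cluster points as $\ep\to0$ solve \eqref{e}; see \cite{LPV}. The \emph{selection problem} asks whether there is only one cluster point, and which solution it is.

For convex $H$, constraints on the cluster points were found in \cite{G}, and Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved convergence by weak KAM theory. Other proofs use the nonlinear adjoint method \cite{MT} or convex duality \cite{IMT}. Gomes, Mitake and Tran \cite{GMT} extended the adjoint approach to a nonlinear discount $f(x,\ep u)$, and applied their theorem to some non-convex Hamiltonians. Chen, Cheng, Ishii and Zhao \cite{CCIZ} showed that convergence for such a discount reduces, by comparison, to the theorem of \cite{DFIZ}. More general discounts are treated in \cite{WYZ,CFZZ}. Recently, Ni and Zavidovique \cite{NZ} gave a short proof based on time averages along truncated calibrated curves, which also covers degenerate discounts. All these proofs rest on Mather measures. One shows that every cluster point satisfies a family of integral constraints, and then constructs a Mather measure to show that it is the largest subsolution that does so.

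Our starting point is that convergence needs no measures. Let $H$ be convex, and let $w$ be a subsolution of \eqref{e} with $w\le u^\del$. For $\ep\le\del$, the function
\[
\Big(1-\frac{\ep}{\del}\Big)w+\frac{\ep}{\del}\,u^\del
\]
is a subsolution of \eqref{de} that lies above $w$. Hence $w\le u^\ep$. Now any cluster point is a subsolution of \eqref{e}, and after an arbitrarily small downward shift it lies below some $u^\del$. It therefore lies below every other cluster point, and convergence follows.

We use this observation to prove the main theorem of \cite{GMT} in full, including the description of the limit. Measures enter only because that description is phrased in terms of them, and one integration against the adjoint density is enough. We do not need to know that the measures are closed or minimize the action, as in \cite[Proposition 3.3]{GMT}. Nor do we need the Lagrangian, the calibrated curves or the stopping times of \cite{NZ}.

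The closest earlier argument that we know is due to Cannarsa, Gaubert, Mendico and Quincampoix \cite[Section 3]{CGMQ}. They use a two-term subsolution and a shifted cluster point to identify the limit of $\ep u^\ep$ in non-coercive control problems. In the present setting that limit is zero, and the convex combination above makes the same scheme work at the next order, for $u^\ep$ itself. Convergence by monotonicity was noted in \cite[Section 4]{DFIZ} in the special case where constants are subsolutions. Our reduction to a linear discount follows \cite{CCIZ}. The adjoint method comes from \cite{Ev,T}, and Lemma \ref{lem:adj} is the estimate of \cite[Lemma 3.5]{GMT} (see also \cite{MT}) with an additional parameter. None of these results is assumed below; we rely only on textbook facts about viscosity solutions and elliptic equations.

Section \ref{sec:main} contains the hypotheses and the statements. We prove convergence in Section \ref{sec:conv} and identify the limit in Section \ref{sec:limit}.

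\section{Assumptions and main results}\label{sec:main}

We work under the hypotheses of \cite{GMT}. Thus $G\in C^1(\T^n\times\R^n)$, $f\in C^2(\T^n\times\R)$, and
\begin{itemize}
\item[(A1)] $\dfrac{G(x,p)^2}{2|p|}-|D_xG(x,p)|\to+\infty$ as $|p|\to\infty$, uniformly in $x$;
\item[(A2)] $G$ is convex in $p$;
\item[(A3)] $f_r>0$, and $f(x,-M)\le-G(x,0)\le f(x,M)$ on $\T^n$ for some $M>0$.
\end{itemize}
As in \cite{GMT}, we take $G$ to be coercive. This follows from (A1) and (A2) except in one elementary case with $n=1$, which is covered in Remark \ref{rem:coercive}. Subsolutions and supersolutions are continuous and are meant in the viscosity sense, and $\|\cdot\|$ is the supremum norm.

We use the following standard facts about an equation $F(x,u,Du)=0$ in $\T^n$ with $F$ continuous; see \cite[Chapter II]{BCD} and \cite{B}.
\begin{itemize}
\item[(S1)] If $F$ is strictly increasing in $u$, then a subsolution lies below a supersolution whenever one of the two is Lipschitz.
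\item[(S2)] If $F$ is convex in $p$, then a Lipschitz function is a subsolution if and only if $F(x,u,Du)\le0$ almost everywhere.
\item[(S3)] Uniform limits of solutions solve the limit equation when the equations converge locally uniformly. This includes vanishing viscosity limits.
\item[(S4)] If $G$ is coercive and $C\in\R$, then the subsolutions of $G(x,Du)=C$ are equi-Lipschitz.
\end{itemize}

The equation under study is
\begin{equation}\label{gde}\tag{${\rm GE}_\ep$}
f(x,\ep v^\ep)+G(x,Dv^\ep)=0\qquad\text{in }\T^n.
\end{equation}
By (A3), the constants $-M/\ep$ and $M/\ep$ are a subsolution and a supersolution. Perron's method, (S4) and (S1) give a unique solution $v^\ep$. It satisfies $|\ep v^\ep|\le M$ and is Lipschitz uniformly in $\ep$. Along some sequence $\ep\to0$, therefore, $\ep v^\ep$ tends to a constant $-c$ and $v^\ep-v^\ep(0)$ tends to a Lipschitz function $\bar v$. Following \cite{GMT}, we normalize $c=0$; this amounts to replacing $f(x,r)$ by $f(x,r-c)$ and $v^\ep$ by $v^\ep+c/\ep$. By (S3), $\bar v$ solves
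\begin{equation}\label{ge}\tag{GE}
f(x,0)+G(x,Dv)=0\qquad\text{in }\T^n.
\end{equation}
Since $f_r>0$, the functions $\bar v-\|\bar v\|$ and $\bar v+\|\bar v\|$ are a subsolution and a supersolution of \eqref{gde}. Hence
\begin{equation}\label{compact}
\{v^\ep\}_{\ep>0}\ \text{ is bounded and equi-Lipschitz.}
\end{equation}
In particular, $c$ does not depend on the sequence. From now on, we write
\[
a(x):=f_r(x,0)>0,\qquad H(x,p):=f(x,0)+G(x,p).
\]

The following is \cite[Theorem 2.1]{GMT}.

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A3)}. Let $\cM$ be the set of adjoint measures defined in \eqref{defM}, and let $\cE$ consist of the subsolutions $w$ of \eqref{ge} with
\[
\iint_{\T^n\times\R^n}a(x)w(x)\,d\mu\le0\qquad\text{for every }\mu\in\cM.
\]
Then $v^\ep$ converges uniformly, as $\ep\to0$, to $v^0:=\sup_{w\in\cE}w$.
\end{thm}

We first prove convergence, with a description of the limit that involves no measures. For $\del\ge0$, consider
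\begin{equation}\label{lin}\tag{${\rm L}_\del$}
\del\,a(x)u+H(x,Du)=0\qquad\text{in }\T^n.
\end{equation}
Note that $({\rm L}_0)$ is \eqref{ge}.

\begin{thm}\label{thm:conv}
Assume {\rm(A1)--(A3)}. Let $\cF$ consist of the subsolutions of \eqref{ge} that lie below a Lipschitz subsolution of \eqref{lin} for some $\del>0$. Then $v^\ep$ converges uniformly, as $\ep\to0$, to $\sup_{w\in\cF}w$, and this function solves \eqref{ge}.
\end{thm}

\section{The generalized discounted approximation}\label{sec:conv}

\subsection{A linearly discounted problem}

By \eqref{compact}, Taylor's formula and $\min a>0$, there is a constant $K$ such that
\begin{equation}\label{taylor}
|f(x,\ep v^\ep)-f(x,0)-\ep a v^\ep|\le K\ep^2a\qquad\text{in }\T^n,\ \text{ for all }\ep>0.
\end{equation}
Consequently,
\[
v^\ep_-:=v^\ep-K\ep\qquad\text{and}\qquad v^\ep_+:=v^\ep+K\ep
\]
are a subsolution and a supersolution of $({\rm L}_\ep)$, respectively.

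\subsection{Key estimate}

\begin{lem}\label{lem:key}
Let $0<\ep\le\del$. Let $w$ be a subsolution of \eqref{ge} and $u$ a Lipschitz subsolution of \eqref{lin}. If $w\le u$, then $w\le v^\ep_+$.
\end{lem}

\begin{proof}
Put $t=\ep/\del$ and $z=(1-t)w+tu$. Then $z$ is Lipschitz and $w\le z\le u$. By convexity, almost everywhere,
\[
H(x,Dz)\le(1-t)H(x,Dw)+tH(x,Du)\le-t\del au=-\ep au\le-\ep az.
\]
By (S2), $z$ is a subsolution of $({\rm L}_\ep)$. By (S1), $w\le z\le v^\ep_+$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem {\rm\ref{thm:conv}}]
Let $v$ be the uniform limit of $v^{\ep_j}$ for some sequence $\ep_j\to0$. It solves \eqref{ge} by (S3). In view of \eqref{compact}, it suffices to show that $v=\sup_{w\in\cF}w$.

If $w\in\cF$, then Lemma \ref{lem:key} gives $w\le v^{\ep_j}_+$ for large $j$, so $w\le v$. Conversely, the function
\[
w_j:=v-\|v-v^{\ep_j}_-\|
\]
is a subsolution of \eqref{ge} that lies below $v^{\ep_j}_-$. Thus $w_j\in\cF$, and $w_j\to v$.
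\end{proof}

\begin{rem}
So far we have used only that $G$ is continuous, convex and coercive. With $f(x,r)=r$ and $K=0$, this section therefore also proves the convergence theorem of \cite{DFIZ} on $\T^n$, under its original hypotheses.
\end{rem}

\section{Characterization of the limit}\label{sec:limit}

\subsection{A regularized problem and the definition of $\cM$}

We recall the construction in \cite{GMT} and check that it makes sense. For $\ep>0$ and $0<\eta\le n^{-1/2}$, consider
\begin{equation}\label{ap}\tag{${\rm A}^\eta_\ep$}
f(x,\ep v^{\ep,\eta})+G(x,Dv^{\ep,\eta})=\eta^2\Delta v^{\ep,\eta}\qquad\text{in }\T^n.
\end{equation}
The construction requires the classical Bernstein estimate, as in \cite[Lemma 3.1]{GMT}. We include the proof for completeness.

\begin{lem}\label{lem:bern}
A solution $v^{\ep,\eta}\in C^2(\T^n)$ of \eqref{ap} satisfies $|\ep v^{\ep,\eta}|\le M$ and $|Dv^{\ep,\eta}|\le C$, with $C$ independent of $\ep$ and $\eta$.
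\end{lem}

\begin{proof}
Write $V=v^{\ep,\eta}$. The first bound follows from (A3) at the extrema of $V$. Since $\Delta V\in C^1$, the function $\phi=|DV|^2/2$ has a continuous distributional Laplacian, given by
\[
\eta^2\Delta\phi=\eta^2|D^2V|^2+\ep f_r|DV|^2+(D_xf+D_xG)\cdot DV+D_pG\cdot D\phi.
\]
At a maximum point of $\phi$ we have $D\phi=0$ and $\Delta\phi\le0$. At that point, as $n\eta^2\le1$,
\[
\tfrac12G^2-f^2\le(f+G)^2=\eta^4(\Delta V)^2\le\eta^2|D^2V|^2\le(|D_xf|+|D_xG|)\,|DV|.
\]
Here $f$ and $D_xf$ are bounded because $|\ep V|\le M$, so (A1) bounds $|DV|$.
\end{proof}

With these bounds, standard elliptic theory \cite{GT} gives a unique solution $v^{\ep,\eta}\in C^2(\T^n)$. By (S3) and (S1), $v^{\ep,\eta}\to v^\ep$ uniformly as $\eta\to0$.

Fix $x_0\in\T^n$, and let $\theta^{\ep,\eta}$ solve the adjoint equation with a Dirac mass at $x_0$,
\[
\ep a\,\theta^{\ep,\eta}-\Div\big(D_pG(x,Dv^{\ep,\eta})\theta^{\ep,\eta}\big)
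=\eta^2\Delta\theta^{\ep,\eta}+\ep\,\boldsymbol{\del}_{x_0}\qquad\text{in }\T^n.
\]
With $\cL\varphi:=\ep a\varphi+D_pG(x,Dv^{\ep,\eta})\cdot D\varphi-\eta^2\Delta\varphi$, this means that
\begin{equation}\label{dual}
\int_{\T^n}(\cL\varphi)\,\theta^{\ep,\eta}\,dx=\ep\,\varphi(x_0)\qquad\text{for all }\varphi\in C^2(\T^n).
\end{equation}
The maximum principle gives $\theta^{\ep,\eta}\ge0$, and $\varphi=1$ gives $\int_{\T^n}a\,\theta^{\ep,\eta}\,dx=1$.

Let $\nu^{\ep,\eta}$ be the image of $\theta^{\ep,\eta}\,dx$ under the map $x\mapsto(x,Dv^{\ep,\eta}(x))$. Let $\cM(x_0)$ be the set of all iterated weak limits
\begin{equation}\label{limits}
\nu=\lim_{j\to\infty}\nu^{\ep_j},\qquad\nu^{\ep_j}=\lim_{k\to\infty}\nu^{\ep_j,\eta_k},
\end{equation}
where $\ep_j\to0$ and $\eta_k\to0$. The measures $\nu^{\ep,\eta}$ have mass at most $1/\min a$ and are supported in a fixed compact set. By a diagonal argument, $\cM(x_0)$ is nonempty. The set in Theorem \ref{thm:main} is
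\begin{equation}\label{defM}
\cM:=\bigcup_{x_0\in\T^n}\cM(x_0).
\end{equation}

\subsection{An inequality for subsolutions}

\begin{lem}\label{lem:adj}
Fix $\ep>0$ and $x_0\in\T^n$, and let $\nu^\ep$ be a weak limit of $\nu^{\ep,\eta}$ along a sequence $\eta\to0$. For every $\del\ge0$ and every Lipschitz subsolution $u$ of \eqref{lin},
\begin{equation}\label{adj}
u(x_0)-v^\ep_+(x_0)\le\Big(1-\frac{\del}{\ep}\Big)\iint_{\T^n\times\R^n}au\,d\nu^\ep.
\end{equation}
\end{lem}

\begin{proof}
Write $V=v^{\ep,\eta}$, and let $U$ be the standard mollification of $u$ at scale $\eta$. Below, $o(1)$ tends to zero with $\eta$, uniformly in $x$. Since $u$ is Lipschitz, $\eta^2\Delta U=O(\eta)$. Jensen's inequality and the uniform continuity of $H$ on compact sets then give
\[
H(x,DU)-\eta^2\Delta U\le-\del au+o(1).
\]
By \eqref{ap}, the convergence $V\to v^\ep$ and \eqref{taylor},
\[
H(x,DV)-\eta^2\Delta V=f(x,0)-f(x,\ep V)\ge-\ep av^\ep-K\ep^2a+o(1).
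\]
By convexity, $D_pG(x,DV)\cdot D(U-V)\le H(x,DU)-H(x,DV)$. Since also $U-V=u-v^\ep+o(1)$, we obtain
\[
\cL(U-V)\le(\ep-\del)au+K\ep^2a+o(1).
\]
Integrate against $\theta^{\ep,\eta}$ and use \eqref{dual}:
\[
\ep\,(U-V)(x_0)\le(\ep-\del)\iint_{\T^n\times\R^n}au\,d\nu^{\ep,\eta}+K\ep^2+o(1).
\]
Letting $\eta\to0$ along the given sequence and dividing by $\ep$ proves \eqref{adj}.
\end{proof}

\subsection{Selection}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
By Theorem \ref{thm:conv}, $v^\ep$ converges uniformly to a solution $v$ of \eqref{ge}. We show that $v$ is the largest element of $\cE$. Let $x_0\in\T^n$ and $\nu\in\cM(x_0)$, and let $\ep\to0$ along the sequence in \eqref{limits}.

First, take $\del=2\ep$ and $u=v^{2\ep}_-$ in \eqref{adj}. Since the whole family converges, $u\to v$ uniformly and the left-hand side tends to $0$. Hence $\iint av\,d\nu\le0$. As $x_0$ and $\nu$ are arbitrary, $v\in\cE$.

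Next, take $\del=0$ and $u=w\in\cE$. In the limit,
\[
w(x_0)-v(x_0)\le\iint_{\T^n\times\R^n}aw\,d\nu\le0.
\]
Since $\cM(x_0)$ is nonempty for every $x_0$, we have $w\le v$ on $\T^n$. Therefore $v=v^0$.
\end{proof}

\begin{rem}\label{rem:coercive}
Taken literally, (A1) gives only $|G|\to\infty$ as $|p|\to\infty$. A convex function cannot tend to $-\infty$ in two opposite directions. By connectedness, $G$ is therefore coercive unless $n=1$ and the maps $G(x,\cdot)$ are bijections of $\R$, all increasing or all decreasing.

The proofs cover this case too. Coercivity was used only to obtain equi-Lipschitz solutions $v^\ep$ and to know that subsolutions of \eqref{ge} are Lipschitz. The first point follows from Lemma \ref{lem:bern} by letting $\eta\to0$. For the second, \eqref{ge} is equivalent to $\pm(v'-h(x))=0$ with a fixed sign and a continuous $h$. Thus $\bar v\in C^1(\T)$ and $\bar v'=h$. If $w$ is a subsolution, then $w-\bar v$ is monotone and periodic, hence constant.
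\end{rem}

\begin{thebibliography}{99}

\bibitem{BCD}
M. Bardi and I. Capuzzo-Dolcetta,
\emph{Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations},
Birkh\"auser, Boston, 1997.

\bibitem{B}
G. Barles,
\emph{Solutions de viscosit\'e des \'equations de Hamilton--Jacobi},
Springer, Paris, 1994.

\bibitem{CGMQ}
P. Cannarsa, S. Gaubert, C. Mendico and M. Quincampoix,
\emph{Analysis of the vanishing discount limit for optimal control problems in continuous and discrete time},
arXiv:2306.07234.

\bibitem{CCIZ}
Q. Chen, W. Cheng, H. Ishii and K. Zhao,
\emph{Vanishing contact structure problem and convergence of the viscosity solutions},
Comm. Partial Differential Equations 44 (2019); arXiv:1808.06046.

\bibitem{CFZZ}
Q. Chen, A. Fathi, M. Zavidovique and J. Zhang,
\emph{Convergence of the solutions of the nonlinear discounted Hamilton--Jacobi equation: the central role of Mather measures},
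J. Math. Pures Appl. 181 (2024); arXiv:2301.10478.

\bibitem{DFIZ}
A. Davini, A. Fathi, R. Iturriaga and M. Zavidovique,
\emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation},
Invent. Math. 206 (2016), 29--55. Section numbers refer to arXiv:1408.6712.

\bibitem{Ev}
L. C. Evans,
\emph{Adjoint and compensated compactness methods for Hamilton--Jacobi PDE},
Arch. Ration. Mech. Anal. 197 (2010), 1053--1088.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Springer, Berlin, 2001.

\bibitem{G}
D. A. Gomes,
\emph{Generalized Mather problem and selection principles for viscosity solutions and Mather measures},
Adv. Calc. Var. 1 (2008), 291--307.

\bibitem{GMT}
D. A. Gomes, H. Mitake and H. V. Tran,
\emph{The selection problem for discounted Hamilton--Jacobi equations: some non-convex cases},
J. Math. Soc. Japan 70 (2018), 345--364. Statement numbers refer to arXiv:1605.07532.

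\bibitem{IMT}
H. Ishii, H. Mitake and H. V. Tran,
\emph{The vanishing discount problem and viscosity Mather measures. Part 1: the problem on a torus},
J. Math. Pures Appl. 108 (2017), 125--149.

\bibitem{LPV}
P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan,
\emph{Homogenization of Hamilton--Jacobi equations},
unpublished manuscript, 1987.

\bibitem{MT}
H. Mitake and H. V. Tran,
\emph{Selection problems for a discount degenerate viscous Hamilton--Jacobi equation},
Adv. Math. 306 (2017), 684--703.

\bibitem{NZ}
P. Ni and M. Zavidovique,
\emph{Nonlinear selection in vanishing discount problems for Hamilton--Jacobi equations},
arXiv:2611.15399.

\bibitem{T}
H. V. Tran,
\emph{Adjoint methods for static Hamilton--Jacobi equations},
Calc. Var. Partial Differential Equations 41 (2011), 301--319.

\bibitem{WYZ}
Y. Wang, J. Yan and J. Zhang,
\emph{Convergence of viscosity solutions of generalized contact Hamilton--Jacobi equations},
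Arch. Ration. Mech. Anal. 241 (2021); arXiv:2004.12269.

\end{thebibliography}

\end{document}
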